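# Scattering for the NLS with combined terms in dimensions $d\ge5$, without a minimal counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Miao–Xu–Zhao scattering and blow-up theorem for the focusing energy-critical NLS with a defocusing perturbation. We rescale a non-scattering solution, take one weak limit, and prove a Liouville theorem for that limit. The proof uses no profile decomposition, stability theory, induction on energy or Littlewood–Paley theory. It also does not use the Killip–Visan theorem for the unperturbed equation, on which the original proof depends.

## 1. Introduction

Let $d\ge5$, $\alpha=\frac4{d-2}$, $\beta=\frac4{d-1}$ and $2^*=\frac{2d}{d-2}$. For $\kappa\ge0$ consider
$$iu_t+\Delta u=F_\kappa(u):=-|u|^\alpha u+\kappa|u|^\beta u,\qquad u(0)=u_0\in H^1(\mathbb R^d).\tag{1.1}$$
For $\kappa=1$, the energy, the virial functional and the threshold are
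$$E(f)=\int\tfrac12|\nabla f|^2-\tfrac{d-2}{2d}|f|^{2^*}+\tfrac{d-1}{2d+2}|f|^{\beta+2},$$
$$K(f)=\int 2|\nabla f|^2-2|f|^{2^*}+\tfrac{2d}{d+1}|f|^{\beta+2},$$
$$m=\inf\{E(f):0\ne f\in H^1,\ K(f)=0\}.$$

**Theorem 1** (Miao–Xu–Zhao [13]). *Let $\kappa=1$ and $E(u_0)<m$. Let $u$ be the solution of (1.1), with maximal interval of existence $I$.*

*(a) If $K(u_0)\ge0$, then $I=\mathbb R$ and $u$ scatters: $e^{-it\Delta}u(t)$ converges in $H^1$ as $t\to\pm\infty$.*

*(b) If $K(u_0)<0$, and either $xu_0\in L^2$ or $u_0$ is radial, then $u$ blows up in finite time in both directions, that is, $I$ is bounded.*

### Previous proofs

The proof of (a) in [13] follows Kenig and Merle [8]. It uses linear and nonlinear profile decompositions, and a stability theory in exotic Besov–Strichartz spaces, to construct a minimal counterexample. Concentrating profiles are controlled by quoting the theorem of Killip and Visan [9] for $\kappa=0$, whose proof is a second argument of the same kind. One then proves compactness, negative regularity, zero momentum and sublinear motion of the counterexample, and finishes with a virial estimate.

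Proofs without concentration compactness are known for energy-subcritical equations (Dodson–Murphy [4], Bellazzini–Dinh–Forcella [1]) and for the radial three-dimensional version of (1.1) (Xu–Zhao [20]). The nonradial three-dimensional equation with $\kappa=0$ was recently settled by Su and Zhao [16], using a minimal counterexample. I know of no earlier proof of Theorem 1 that avoids [9].

### What is new

The contribution is the proof. Let $W=(1+\frac{|x|^2}{d(d-2)})^{-(d-2)/2}$ be the ground state. We prove the following statement directly from the standard facts in Section 2.

**Theorem 2.** *Let $\kappa\ge0$, and let $u$ solve (1.1) on its maximal forward interval $[0,T)$. Suppose that*
$$\sup_{0\le t<T}\|u(t)\|_{H^1}<\infty,\qquad \sup_{0\le t<T}\|u(t)\|_{2^*}<\|W\|_{2^*}.$$
*Then $T=\infty$, and $e^{-it\Delta}u(t)$ converges in $H^1$ as $t\to\infty$.*

There are three steps.

1. If the conclusion fails, rescalings of $u$ converge weakly to a nonzero solution $U$ on $\mathbb R\times\mathbb R^d$ that radiates in neither time direction (Section 4). This treats finite and infinite $T$ together.
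2. The limit has finite mass (Section 5). We bound $U(\cdot+y)-U$ in $L^2$ uniformly in $y$, and let $|y|\to\infty$.
3. A Morawetz estimate shows that $U$ disperses on average. Since it does not radiate, its conserved mass is zero (Section 6).

The simplification comes from never needing $U$ to be a strong solution, to be minimal, or to have a precompact orbit.

The case $\kappa=0$ reproves Killip–Visan scattering for data of finite mass. We do not obtain their infinite-mass case or uniform spacetime bounds. Neither is part of Theorem 1.

**Borrowed ideas.** The double Duhamel argument comes from [3, 18]. The plan of gaining first integrability and then finite mass is from [9], although we carry it out differently. Section 6 uses a variant of the interaction Morawetz estimates in [3, 4]. The choice of scale is a doubling argument as in [15], and the use of a Liouville theorem for weak limits is in the spirit of [11]. Estimate (5.1) is a Schrödinger analogue of the Meyer–Yamazaki inequality [12, 21], proved by interpolation as in [5, 7]. The limit is made nonzero as in Lieb's translation lemma [10]. Part (b) is the classical argument of [6, 14], as in [13].

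## 2. Standard tools

For $|a|\le d/2$, write $L^{[a]}$ and $\|\cdot\|_{[a]}$ for the space $L^p$ and its norm, where
$$\frac1p=\frac12-\frac ad.$$
Thus $L^{[0]}=L^2$, $L^{[1]}=L^{2^*}$, and Hölder's inequality reads
$$\|Vf\|_{[a-c]}\le\|V\|_{d/c}\|f\|_{[a]}.$$
It also holds, with a constant, for the weak norms $\|f\|_{p,\infty}=\sup_{h>0}h|\{|f|>h\}|^{1/p}$. We abbreviate these to $\|f\|_{[a],\infty}$ in the same way.

Put $V_\kappa(f)=|f|^\alpha+\kappa|f|^\beta$, so that
$$|F_\kappa(f)|\le V_\kappa(f)|f|,\qquad |\nabla F_\kappa(f)|\lesssim V_\kappa(f)|\nabla f|.$$
Since $\alpha d/2=2^*$ and $2<\beta d/2<2^*$, the norm $\|V_\kappa(f)\|_{d/2}$ is bounded on bounded subsets of $H^1$.

**Local theory** ([2], [19, §3]). Equation (1.1) has a unique maximal solution in $C(I;H^1)\cap L^2_{\rm loc}(I;W^{1,2^*})$, with $I$ open. Mass and energy are conserved.

**Linear estimates.** The explicit kernel and interpolation give
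$$\|e^{(\tau+it)\Delta}f\|_{[a]}\lesssim(\tau+|t|)^{-a}\|f\|_{[-a]}\qquad(\tau\ge0,\ 0\le a\le d/2).\tag{2.1}$$
If $iw_t+\Delta w=G$, the Strichartz estimate [7] is
$$\|w\|_{L^\infty_tL^2\cap L^2_tL^{[1]}}\lesssim\|w(t_0)\|_2+\|G\|_{L^1_tL^2+L^2_tL^{[-1]}}.\tag{2.2}$$

**Sharp Sobolev inequality** (Aubin, Talenti [17]). We have
$$S\|f\|_{2^*}^2\le\|\nabla f\|_2^2,\qquad\text{where}\quad S^{d/2}=\|W\|_{2^*}^{2^*}=\|\nabla W\|_2^2.\tag{2.3}$$
We also use Hardy's inequality $\|f/|x|\|_2\lesssim\|\nabla f\|_2$ and two elementary refinements of Sobolev's inequality. With $Q$ ranging over unit cubes,
$$\|f\|_{2+4/d}^{2+4/d}\lesssim\sup_Q\|f\|_{L^2(Q)}^{4/d}\,\|f\|_{H^1}^2,\tag{2.4}$$
$$\|f\|_{2^*}^{2^*}\lesssim\|f\|_{2^*,\infty}^\alpha\|\nabla f\|_2^2.\tag{2.5}$$
For (2.4), sum $\int_Q|f|^{2+4/d}\lesssim\|f\|_{L^2(Q)}^{4/d}\|f\|_{H^1(Q)}^2$ over a tiling. For (2.5), let $a_k=2^k|\{|f|>2^k\}|^{1/2^*}$. Sobolev's inequality for $\min((|f|-2^{k-1})_+,2^{k-1})$ gives $\sum_{k\in\mathbb Z}a_k^2\lesssim\|\nabla f\|_2^2$, while $\|f\|_{2^*}^{2^*}\lesssim\sum a_k^{2+\alpha}$.

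**Local conservation laws.** Let $\rho=|u|^2$ and $j=\operatorname{Im}(\bar u\nabla u)$. For real $Z(t,x)$, bounded with bounded first derivatives,
$$\frac d{dt}\int Z\rho=\int\rho\,\partial_tZ+2j\cdot\nabla Z.\tag{2.6}$$
This holds for every distributional solution in $L^\infty_tH^1$, because $u_t\in L^\infty_tH^{-1}$ can be paired with $Zu$. For the solutions given by the local theory, and any vector field $X\in C_c^\infty$, we also have the virial identity
$$\frac d{dt}\int X\cdot j=\int2\,\partial_kX_l\operatorname{Re}(\partial_k\bar u\,\partial_lu)-\tfrac12\rho\,\Delta\operatorname{div}X+P\operatorname{div}X,\tag{2.7}$$
where $P=-\frac2d|u|^{2^*}+\frac{2\kappa}{d+1}|u|^{\beta+2}$.

Throughout, $\zeta$ is a fixed smooth nonincreasing function, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.

## 3. Proof of Theorem 1, given Theorem 2

Here $\kappa=1$. Write $A=\|\nabla f\|_2^2$, $B=\|f\|_{2^*}^{2^*}$ and $B_*=S^{d/2}$. The definitions give
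$$E=\frac{A+B}{2d}+\frac{d-1}{4d}K,\qquad K\le\frac4{d-2}(dE-A).\tag{3.1}$$
By (2.3), $A\ge B_*^{2/d}B^{1-2/d}$. Hence
$$B\le B_*\ \Rightarrow\ A\ge B,\qquad\qquad B\ge B_*\ \Rightarrow\ A\ge B_*.\tag{3.2}$$

**The threshold is $m=B_*/d$.** If $f\ne0$ and $K=0$, then $B>A$. So $A,B\ge B_*$ by (3.2), and $E\ge B_*/d$ by (3.1).

Conversely, let $c>1$ and $f=c\lambda^{(d-2)/2}W(\lambda x)$, which lies in $H^1$ since $d\ge5$. Then $A=c^2B_*<c^{2^*}B_*=B$, while $\|f\|_{\beta+2}$ takes every positive value as $\lambda$ varies. Choose $\lambda$ so that $K=0$. Then $E=(c^2+c^{2^*})B_*/(2d)$, which tends to $B_*/d$ as $c\downarrow1$.

**Trapping.** Suppose $E<m$. By (3.1) and (3.2), $B\le B_*$ implies $K\ge0$, and $B\ge B_*$ implies $K<0$. In particular $B\ne B_*$. By continuity, $B(u(t))$ stays on one side of $B_*$.

**Part (a).** Here $B<B_*$, $A\ge B$ and $K\ge0$ at all times. By (3.1), $A\le2dE(u_0)$ and $B\le dE(u_0)<B_*$. Apply Theorem 2 to $u(t)$ and to $\bar u(-t)$.

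**Part (b).** Here $A\ge B_*>dE(u_0)$ at all times. So (3.1) gives $K\le-cA\le-cB_*$ for a fixed $c>0$. Put
$$Y_R(t)=\int\phi_R\,\rho\ge0,\qquad\phi_R(x)=\int_0^{|x|}2r\zeta(r/R)\,dr.$$
The field $X=\frac12\nabla\phi_R$ equals $x$ for $|x|\le R$, and its Jacobian matrix is symmetric and at most the identity. By (2.6) and (2.7), $Y_R'=4\int X\cdot j$ and
$$Y_R''\le-4cA+C\int_{|x|>R}\big(R^{-2}+|u|^\alpha+|u|^\beta\big)|u|^2.\tag{3.3}$$

Suppose $xu_0\in L^2$. As $R\to\infty$, the last integral tends to zero uniformly on compact subsets of $I$. Integrating twice gives
$$0\le\|xu_0\|_2^2+4t\int x\cdot j(0)-2cB_*t^2\qquad(t\in I),$$
so $I$ is bounded.

Suppose $u_0$ is radial. The radial Sobolev inequality gives $\|u\|_{L^\infty(|x|>R)}^2\lesssim R^{1-d}\|u_0\|_2A^{1/2}$. Since $A\ge B_*$ and $\alpha,\beta\le4$, the last term of (3.3) is at most $cA$ for a large fixed $R$. Thus $Y_R''\le-3cB_*$, and again $I$ is bounded. ∎

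## 4. A non-radiating limit

From now on, $u$ satisfies the hypotheses of Theorem 2 but not its conclusion. Constants may depend on $u$ and $\kappa$, except that $C_d$ depends only on $d$.

Call a function $w$ on $\mathbb R\times\mathbb R^d$ *non-radiating* if $e^{-it\Delta}w(t)\to0$ in distributions both as $t\to+\infty$ and as $t\to-\infty$. We will use rescalings
$$R_nf(x)=\tau_n^{1/\alpha}f(x_n+\sqrt{\tau_n}\,x),\qquad u_n(t)=R_nu(t_n+\tau_nt).$$
The function $u_n$ solves (1.1) with coefficient $\kappa_n=\kappa\tau_n^{1/(d-1)}$. The rescaling preserves $\|\nabla u\|_2$, $\|u\|_{2^*}$ and $\|V_\kappa(u)\|_{d/2}$.

**Proposition 3.** *Let $\eta>0$ be sufficiently small. There are rescalings $u_n$, defined on $[-n,n]$, with $\kappa_n\to\kappa_\infty<\infty$ and*
$$u_n(t)\to U(t)\quad\text{weakly in }\dot H^1\text{ and strongly in }L^2_{\rm loc},\quad\text{for every }t\in\mathbb R.$$
*The limit $U$ is bounded and weakly continuous in $\dot H^1$, solves $iU_t+\Delta U=F_{\kappa_\infty}(U)$ in distributions, is non-radiating, and has $U(0)\ne0$. Moreover, either $U\in L^\infty_tL^2$, or $\kappa_\infty=0$ and*
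$$|\{|U(t)|^\alpha>k\}|\le\eta k^{-d/2}\qquad(t\in\mathbb R,\ 0<k\le\tfrac12).\tag{4.1}$$

*Proof.* **Step 1: removing the regular part.** If $T=\infty$, put $u^*=0$ and $\ell(t)=t$.

If $T<\infty$, put $\ell(t)=T-t$. Since $u_t$ is bounded in $H^{-1}$, $u(t)$ has a weak $H^1$ limit $u^*$ as $t\to T$. The convergence is strong in $H^{-1}$, hence in $L^2$, so $\|u^*\|_2=\|u(t)\|_2$.

In both cases, $v=u-u^*$ satisfies
$$\|v(t)\|_2^2=o(\ell(t))\qquad(t\to T).\tag{4.2}$$
For $T=\infty$ this follows from mass conservation. For $T<\infty$,
$$\|v(t)\|_2^2=2\operatorname{Re}\langle u^*-u(t),u^*\rangle=2\int_t^T\operatorname{Re}\langle i\Delta u(s)-iF_\kappa(u(s)),u^*\rangle\,ds.$$
As $s\to T$, we have $F_\kappa(u(s))\rightharpoonup F_\kappa(u^*)$ in $L^{[-1]}$. So the integrand tends to $\operatorname{Re}\langle i\Delta u^*-iF_\kappa(u^*),u^*\rangle=0$, which proves (4.2).

**Step 2: $\|v(t)\|_{2^*,\infty}$ does not tend to zero as $t\to T$.** Suppose it does. By (2.5) and interpolation, $\|V_\kappa(v(t))\|_{d/2}\to0$. Also $V_\kappa(u)\lesssim V_\kappa(v)+V_\kappa(u^*)$. Given $\delta>0$, we therefore have, on some interval $[t_0,T)$,
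$$V_\kappa(u)\le V_1+V_2,\qquad\|V_1\|_{L^\infty_tL^{d/2}}\le\delta,$$
where $V_2$ is a constant, and $V_2=0$ if $T=\infty$.

Let $Y=\|u\|_{L^2([t_0,t_1];W^{1,2^*})}$ with $t_1<T$. On $[t_0,t_1]$, both $F_\kappa(u)$ and $\nabla F_\kappa(u)$ have norm at most $C\delta Y+C_\delta$ in $L^2_tL^{[-1]}+L^1_tL^2$. For small $\delta$, (2.2) then bounds $Y$ independently of $t_1$. By Duhamel's formula and (2.2), $e^{-it\Delta}u(t)$ converges in $H^1$ as $t\to T$. Thus $u$ scatters if $T=\infty$, and extends past $T$ if $T<\infty$. Both are excluded.

**Step 3: choosing the scale.** Call $(t,\tau)\in[0,T)\times(0,\infty)$ a *bubble* if
$$|\{|v(t)|^\alpha>1/\tau\}|>\eta\tau^{d/2}.$$
By Step 2, for every sufficiently small $\eta$ there are bubbles at times tending to $T$. By Chebyshev's inequality, every bubble satisfies
$$\eta\tau\le\|v(t)\|_2^2.\tag{4.3}$$

Using (4.2) and (4.3), choose bubble times $s_n\to T$ so that the interval $J_n=\{|t-s_n|\le\ell(s_n)/2\}$ lies in $[0,T)$, and every bubble with $t\in J_n$ has $\tau\le\ell(s_n)/(4n)$. Consider the nonempty set of bubbles with
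$$t\in J_n,\qquad|t-s_n|\le n\tau.$$
Choose $(t_n,\tau_n)$ in this set with $\tau_n$ larger than half the supremum of $\tau$ over the set.

If $|t-t_n|\le n\tau_n$, then $|t-s_n|\le2n\tau_n$, so $t\in J_n$. A bubble $(t,\tau)$ with $\tau\ge2\tau_n$ would then belong to the set, which is impossible. Hence
$$\text{no bubble has }|t-t_n|\le n\tau_n\text{ and }\tau\ge2\tau_n.\tag{4.4}$$
We have $t_n\to T$. By (4.3) we may assume $\tau_n\to\tau_\infty\in[0,\infty)$, with $\tau_\infty=0$ if $T<\infty$.

**Step 4: the limit.** Let $u_-=u_0$, and let $u_+$ be a weak $H^1$ limit of $e^{-it\Delta}u(t)$ along some sequence $t\to T$. For any choice of $x_n$,
$$R_nu^*\to0\quad\text{and}\quad R_ne^{it_n\Delta}u_\pm\to0\qquad\text{in }L^{2^*}_{\rm loc}.\tag{4.5}$$
If $T=\infty$, this holds because $\|e^{it_n\Delta}u_\pm\|_{2^*}\to0$, by (2.1) and density. If $T<\infty$, it holds because $\tau_n\to0$ and the functions being rescaled converge in $L^{2^*}$.

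Since $(t_n,\tau_n)$ is a bubble, $f_n=(|R_nv(t_n)|-\frac12)_+$ exceeds $\frac12$ on a set of measure at least $\eta$. The $f_n$ are bounded in $H^1$, because $f_n^2\lesssim|R_nv(t_n)|^{2^*}$. By (2.4), we can choose $x_n$ so that $\|R_nv(t_n)\|_{L^2([0,1]^d)}$ is bounded away from zero.

On $[-n,n]$, $u_n$ is uniformly bounded in $\dot H^1$, and $\partial_tu_n$ in $\dot H^{-1}$. By the Rellich and Arzelà–Ascoli theorems, a subsequence converges at every time, weakly in $\dot H^1$ and strongly in $L^p_{\rm loc}$ for all $p<2^*$. The limit $U$ is weakly continuous. It solves the limiting equation because $1+\alpha<2^*$. By (4.5), $U(0)\ne0$.

If $\tau_\infty>0$, then $\|u_n(t)\|_2^2=\|u_0\|_2^2/\tau_n$ is bounded, so $U\in L^\infty_tL^2$. If $\tau_\infty=0$, then $\kappa_\infty=0$. In that case (4.1) follows from (4.4) with $\tau=\tau_n/k$, from (4.5), and from Fatou's lemma.

**Step 5: no radiation.** We have $\|\nabla F_\kappa(u)\|_{[-2]}\lesssim\|V_\kappa(u)\|_{d/2}\|\nabla u\|_2\lesssim1$. Let $0<\pm t\le n$. Apply Duhamel's formula between $t_n+\tau_nt$ and $0$ if $t<0$. If $t>0$, apply it between $t_n+\tau_nt$ and the times defining $u_+$. By (2.1),
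$$\big\|\nabla\big(e^{-i\tau_nt\Delta}u(t_n+\tau_nt)-e^{it_n\Delta}u_\pm\big)\big\|_{[2]}\lesssim\int_{\tau_n|t|}^\infty\frac{ds}{s^2}=\frac1{\tau_n|t|}.$$
Since $\|\nabla R_nf\|_{[2]}=\tau_n\|\nabla f\|_{[2]}$, this says that
$$\big\|\nabla\big(e^{-it\Delta}u_n(t)-R_ne^{it_n\Delta}u_\pm\big)\big\|_{[2]}\lesssim|t|^{-1}.$$
Letting $n\to\infty$ and using (4.5) gives $\|\nabla e^{-it\Delta}U(t)\|_{[2]}\lesssim|t|^{-1}$. As $e^{-it\Delta}U(t)$ is bounded in $\dot H^1$, it tends weakly to zero as $|t|\to\infty$. ∎

## 5. The limit has finite mass

Fix $\sigma=2+\frac1d$. Since $d\ge5$, we have $2<\sigma<d/2$. A computation gives
$$L^{\alpha d/\sigma}=L^{[\frac34+\frac1{2d}]},\qquad L^{\beta d/\sigma}=L^{[\frac14+\frac1{4d}]}.$$
In particular, both Lebesgue exponents lie strictly between $2$ and $2^*$.

**Lemma 4.** *Let $w$ be bounded and weakly continuous in $H^1$, and non-radiating. Suppose that $iw_t+\Delta w=G\in L^\infty_tL^{[-1]}$. Then for all $t\in\mathbb R$ and $\tau>0$,*
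$$\|w(t)\|_{[3/4],\infty}\le C_d\sup_s\|G(s)\|_{[-5/4],\infty},\tag{5.1}$$
$$\|w(t)\|_2^2\le\tau\|\nabla w(t)\|_2^2+C_d\int_0^\infty\!\!\int_0^\infty\frac{\|G(t+s)\|_{[-\sigma]}\|G(t-s')\|_{[-\sigma]}}{(\tau+s+s')^\sigma}\,ds\,ds'.\tag{5.2}$$

*Proof.* We may take $t=0$. Since $w$ is non-radiating, Duhamel's formula gives two representations:
$$w(0)=\lim_{\Lambda\to\pm\infty}i\int_0^\Lambda e^{-is\Delta}G(s)\,ds\qquad\text{weakly in }L^2.\tag{5.3}$$

The inequality $1\le\tau|\xi|^2+e^{-\tau|\xi|^2}$ gives
$$\|w(0)\|_2^2\le\tau\|\nabla w(0)\|_2^2+\langle e^{\tau\Delta}w(0),w(0)\rangle.$$
In the inner product, insert the forward representation in one factor and the backward one in the other. Take the limits successively and use (2.1) with $a=\sigma$. This proves (5.2).

For (5.1), normalize the supremum to $1$ and set $\mathcal I_\lambda G=\int_\lambda^{2\lambda}e^{-is\Delta}G(s)\,ds$. The map
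$$\mathcal I_1:L^2([1,2];L^{[-a]})\to L^{[b]}$$
is bounded for $(a,b)=(0,0)$ and $(2,2)$ by (2.1), and for $(a,b)=(1,0)$ by (2.2). By interpolation, it is bounded throughout the triangle with these vertices. The point $(\frac54,\frac34)$ is interior to the triangle. Fix $\delta>0$ so that all four points $(\frac54\pm\delta,\frac34\pm\delta)$ lie in it.

Now $G1_{|G|>1}$ is bounded in $L^{[-5/4-\delta]}$, and $G1_{|G|\le1}$ is bounded in $L^{[-5/4+\delta]}$. Hence $\|\mathcal I_1G\|_{[3/4\pm\delta]}\le C_d$. Parabolic scaling gives
$$\|\mathcal I_\lambda G\|_{[3/4\pm\delta]}\le C_d\lambda^{\mp\delta/2}.$$
Split the forward integral in (5.3) at $s=\lambda$, and sum dyadically on each side. This gives $w(0)=f_-+f_+$ with $\|f_\pm\|_{[3/4\pm\delta]}\le C_d\lambda^{\mp\delta/2}$.

Define $q$ by $L^q=L^{[3/4]}$. Given $h>0$, choose $\lambda$ with $\lambda^{d/2}=h^{-q}$. Chebyshev's inequality gives $|\{|f_\pm|>h\}|\le C_d\lambda^{d/2}=C_dh^{-q}$, which proves (5.1). ∎

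**Proposition 5.** *If $\eta$ is sufficiently small, then $U\in L^\infty_tH^1$.*

*Proof.* We may assume that $\kappa_\infty=0$ and that (4.1) holds. For $y\in\mathbb R^d$, let $U^y(t,x)=U(t,x+y)$ and $w=U^y-U$. Then $\|w(t)\|_2\le|y|\,\|\nabla U(t)\|_2$, so Lemma 4 applies to $w$, with
$$|G|=|F_0(U^y)-F_0(U)|\le C_d\big(|U^y|^\alpha+|U|^\alpha\big)|w|.$$
All constants below are independent of $y$.

Split $|U|^\alpha$ according to whether its value is at most $\frac12$ or larger. By (4.1), the first part has $L^{d/2,\infty}$ norm at most $\eta^{2/d}$. The second part is bounded in $L^{d/2}$ and lives on a set of bounded measure, so it is bounded in $L^{4d/9}$. The same holds for $U^y$. By Hölder's inequality,
$$\|G(t)\|_{[-5/4],\infty}\le C_d\eta^{2/d}\|w(t)\|_{[3/4],\infty}+C\|w(t)\|_{2^*}.$$
So, by (5.1), the finite number $N=\sup_t\|w(t)\|_{[3/4],\infty}$ satisfies $N\le C_d\eta^{2/d}N+C$. If $\eta$ is small in terms of $d$, then $N\le2C$.

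As $|y|\to\infty$, $U^y(t)\to0$ in $L^{2^*}_{\rm loc}$. By Fatou's lemma, $\|U(t)\|_{[3/4],\infty}$ is bounded in $t$. Interpolating with $L^{[1]}$ shows that $U(t)$ is bounded in $L^{\alpha d/\sigma}$.

It follows that $\|G(t)\|_{[-\sigma]}\le C\|w(t)\|_2$. By (5.2), the finite number $M=\sup_t\|w(t)\|_2^2$ satisfies
$$M\le C\tau+C\tau^{2-\sigma}M.$$
A large fixed $\tau$ gives a bound on $M$ independent of $y$. Let $|y|\to\infty$ and use Fatou's lemma again. ∎

## 6. The limit is zero

Fix $\eta$ so that Propositions 3 and 5 both hold. Write $\rho,j$ for the densities of $U$, and $j_n$ for the current of $u_n$. By Proposition 5, $\rho$ and $j$ are bounded in $L^1$, and (2.6) holds for $U$. In particular, $\|U(t)\|_2$ is constant.

Say that a bounded function $\gamma\ge0$ on $\mathbb R$ *vanishes on average* if $\Lambda^{-1}\int_0^\Lambda\gamma\to0$ as $\Lambda\to\infty$. This property is preserved by sums, translations and positive powers.

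**Proposition 6.** *For $2<p<2^*$, the function $\|U(t)\|_p$ vanishes on average.*

*Proof.* We apply the virial identity to $u_n$, and average its centre against the mass density of $U$.

For small $\varepsilon>0$, let $\chi(x)=\zeta(\varepsilon\log|x|)$ and $X=\chi^2x$. Then $\chi\in C_c^\infty$ is even, equals $1$ for $|x|\le\sqrt d$, and satisfies
$$|\nabla\chi|\lesssim\frac\varepsilon{|x|},\qquad\partial_kX_l=\chi^2\delta_{kl}+O(\varepsilon),\qquad|\Delta\operatorname{div}X|\lesssim\frac\varepsilon{|x|^2}.\tag{6.1}$$
Put $\chi_y=\chi(\cdot-y)$ and
$$Z_n(t,y)=\int X(x-y)\cdot j_n(t,x)\,dx.$$
Since $j_n$ is bounded in $L^{d/(d-1)}$, we have $|Z_n|+|\nabla_yZ_n|\le C_\varepsilon$.

In (2.7) for $u_n$, we have $\|P\|_1\lesssim\|V_{\kappa_n}(u_n)\|_{d/2}\|u_n\|_{2^*}^2\lesssim1$ and $P\ge-\frac2d|u_n|^{2^*}$. So (6.1) and Hardy's inequality show that $\partial_tZ_n$ is bounded and
$$\partial_tZ_n\ge2\int\chi_y^2\big(|\nabla u_n|^2-|u_n|^{2^*}\big)\,dx-C\varepsilon.$$

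We now use the threshold hypothesis, for the only time. There is $c>0$ with $(1+c)\|u_n(t)\|_{2^*}^\alpha\le\|W\|_{2^*}^\alpha=S$. By Hölder's inequality, (2.3) and Hardy's inequality,
$$(1+c)\int\chi_y^2|u_n|^{2^*}\le S\|\chi_yu_n\|_{2^*}^2\le\big\|\nabla(\chi_y|u_n|)\big\|_2^2\le\int\chi_y^2\big|\nabla|u_n|\big|^2+C\varepsilon.$$
Let $g_n=j_n/|u_n|$, with $g_n=0$ where $u_n=0$. Then $|\nabla u_n|^2=|\nabla|u_n||^2+|g_n|^2$ almost everywhere. Therefore
$$\partial_tZ_n\ge2\int\chi_y^2\big(|g_n|^2+c|u_n|^{2^*}\big)\,dx-C\varepsilon.$$

Apply (2.6) to $U$ with weight $Z_n$, and integrate over $[0,\Lambda]$, where $\Lambda\le n$. With $\omega=\chi^2*\rho$, which is bounded and nonnegative, we obtain
$$\int_0^\Lambda\!\!\int\omega\big(|g_n|^2+c|u_n|^{2^*}\big)\,dx\,dt+\int_0^\Lambda\!\!\int j\cdot\nabla_yZ_n\,dy\,dt\le C\varepsilon\Lambda+C_\varepsilon.\tag{6.2}$$

Let $n\to\infty$ with $\varepsilon$ and $\Lambda$ fixed. By Proposition 3, $j_n(t)\to j(t)$ in distributions. Along a subsequence, $g_n\rightharpoonup g$ in $L^2([0,\Lambda]\times\mathbb R^d)$. Passing to the limit in $j_n=|u_n|g_n$ gives $j=|U|g$, and hence
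$$j(x)\cdot j(y)\le\tfrac12\rho(y)|g(x)|^2+\tfrac12\rho(x)|g(y)|^2.$$
By dominated convergence, the second term of (6.2) tends to
$$-\int_0^\Lambda\!\!\iint\partial_kX_l(x-y)\,j_l(x)j_k(y)\,dx\,dy\,dt\ \ge\ -\int_0^\Lambda\!\!\int\omega|g|^2\,dx\,dt-C\varepsilon\Lambda.$$
Here we used (6.1), the $L^1$ bound on $j$, and the evenness of $\chi$. The first term of (6.2) is weakly lower semicontinuous. The terms in $g$ therefore cancel, leaving
$$c\int_0^\Lambda\!\!\int\omega|U|^{2^*}\,dx\,dt\le C\varepsilon\Lambda+C_\varepsilon.$$

Let $\mu(t)=\sup_Q\|U(t)\|_{L^2(Q)}$. On each unit cube $Q$ we have $\omega\ge\|U\|_{L^2(Q)}^2$, so $\mu^{2+2^*}\le\int\omega|U|^{2^*}$. Divide by $\Lambda$, let $\Lambda\to\infty$, and then let $\varepsilon\to0$. This shows that $\mu$ vanishes on average.

By (2.4), so does $\|U(t)\|_{2+4/d}$. Interpolation with $L^2$ or $L^{2^*}$ completes the proof. ∎

**Proof of Theorem 2.** Let $\gamma(t)=\|F_{\kappa_\infty}(U(t))\|_{[-\sigma]}$. By Hölder's inequality,
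$$\gamma(t)\le\Big(\|U(t)\|_{\alpha d/\sigma}^\alpha+\kappa_\infty\|U(t)\|_{\beta d/\sigma}^\beta\Big)\|U(t)\|_2.$$
Thus $\gamma$ is bounded on $\mathbb R$, and it vanishes on average by Proposition 6.

Apply (5.2) to $w=U$ and average over $t\in[0,\Lambda]$. Since the mass of $U$ is constant,
$$\|U(0)\|_2^2\le C\tau+C\int_0^\infty(\tau+s)^{1-\sigma}\Big(\frac1\Lambda\int_0^\Lambda\gamma(t+s)\,dt\Big)\,ds.$$
Because $\sigma>2$, the last term tends to zero as $\Lambda\to\infty$, by dominated convergence. Letting $\tau\to0$ gives $U(0)=0$, which contradicts Proposition 3. This proves Theorem 2, and with it Theorem 1. ∎
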